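\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\{-1,1\}^n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Poincar\'e inequality without higher moments]{End-point Poincar\'e inequality on Hamming cube without higher moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivanisvili, Li, van Handel and Volberg that the constant in the $L^1$-Poincar\'e inequality on the Hamming cube is less than $\frac{\pi}{2}$. That theorem rests on a dimension-free gap between the $L^1$ and $L^2$ norms of biased Bernoulli sums. We obtain the gap, for every nonzero bias, by cutting the sum in two and applying the triangle and Cauchy--Schwarz inequalities. There are no cases, and no moment above the second is used. In a separate section we give a one-page variant of the recent proof by Han and Wang that the sharp constant is $\sqrt{\frac{\pi}{2}}$.
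\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Ben Efraim and Lust-Piquard \cite{BELP} showed that every function $f:\HH\to\bR$ satisfies
\begin{equation}
\label{poincare}
\|f-\bE f\|_1\le C\,\|\nabla f\|_1
\end{equation}
with $C=\frac{\pi}{2}$. Here the cube carries the uniform probability measure, $\pd_j f=\frac12(f|_{x_j=1}-f|_{x_j=-1})$, and the length of $\nabla f=(\pd_1f,\dots,\pd_nf)$ is Euclidean. Let $C_1$ be the least $C$ that serves for all $n$. By the central limit theorem it is at least the Gaussian constant $\sqrt{\pi/2}$ of \cite{Pi}. The main result of Ivanisvili, Li, van Handel and Volberg \cite{ILVV} is that $C_1<\frac{\pi}{2}$. They deduce it from a Khintchine-type theorem: a weighted sum of biased Bernoulli variables with mean $0$ and variance $1$ has $L^1$ norm bounded away from $1$.

The purpose of this note is to prove that theorem in a few lines. The resulting estimate is
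\begin{equation}
\label{result}
C_1\le \frac{\pi}{2}-\frac{3\pi}{5408}<\frac{\pi}{2}-0.0017\,.
\end{equation}

The proof in \cite{ILVV} has two cases, according to the size of the largest weight, and uses the fourth and eighth moments and the Paley--Zygmund inequality. Van Handel (as reported in \cite{IS}) and Ivanisvili and Stone \cite{IS} made it quantitative, reaching about $\frac{\pi}{2}-0.00013$. They bound the $L^1$ norm in terms of the fourth and sixth moments, compute the former, and estimate the latter by symmetrization and Khintchine's inequality. Very recently Han and Wang \cite{HW} proved that $C_1=\sqrt{\pi/2}$. They estimate an integral over all biases, using an identity of Hurwitz and two Fourier expansions.

Our argument is this. Cut the sum $S$ into independent parts $X$ and $Y$, neither of them small in $L^1$. If $|S|$ were nearly constant, the mixed term $2XY$ of $S^2$ would be small in $L^1$. But $\bE|XY|=\bE|X|\,\bE|Y|$.

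Both cutting and squaring are familiar from work on the Friedgut--Kalai--Naor theorem \cite{FKN}. The closest results are those of Jendrej, Oleszkiewicz and Wojtaszczyk \cite{JOW} and of Rubinstein and Safra \cite{RS}, which we discuss in Section \ref{discu}. The saving here comes from measuring both the cut and the square in $L^1$.

Sections \ref{dual} and \ref{kernel} reprove the reduction of \cite{ILVV}, and Section \ref{cut} finishes the proof. Section \ref{sharp}, on the sharp constant, is a supplement on which nothing else depends.

\section{Passing to the dual estimate}
\label{dual}

Functions on $\HH$ are polynomials of degree at most one in each variable, and $\pd_j$ is the usual partial derivative. Put $\Delta=-\sum_j x_j\pd_j$ and $P_t=e^{t\Delta}$, so that $P_t$ multiplies monomials of degree $k$ by $e^{-kt}$. Averaging in $x_j$ shows that $\bE[f\,x_j\pd_jh]=\bE[\pd_jf\,\pd_jh]$. Therefore
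$$
\bE[(f-\bE f)g]=-\int_0^\infty \bE[f\,\Delta P_tg]\,dt=\bE\Big[\nabla f\cdot\int_0^\infty\nabla P_tg\,dt\Big].
$$
Taking for $g$ the sign of $f-\bE f$, we get
\begin{equation}
\label{chain}
C_1\le C_{dual}:=\sup\Big\|\int_0^\infty\nabla P_tg\,dt\Big\|_\infty\le \sup\int_0^\infty\|\nabla P_tg\|_\infty\,dt,
\end{equation}
where the suprema are over all $n$ and all $g:\HH\to[-1,1]$. As in \cite{ILVV}, it is the largest of these three quantities that will be shown to be less than $\frac{\pi}{2}$.

\section{Kernel of $\nabla P_t$}
\label{kernel}

For $0<p<1$ let $\xi_1,\dots,\xi_n$ be independent, each equal to $\sqrt{\frac{1-p}{p}}$ with probability $p$ and to $-\sqrt{\frac{p}{1-p}}$ otherwise. Then
$$
\bE\xi_j=0,\qquad \bE\xi_j^2=1,\qquad \bE|\xi_j|=2\sqrt{p(1-p)}\,.
$$

Fix $t>0$ and put $\rho=e^{-t}$, $p=\frac{1+\rho}{2}$. One checks on monomials that
$$
P_tg(x)=\sum_{y\in\HH}g(y)\prod_{k=1}^n\frac{1+\rho x_ky_k}{2}\,.
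$$
For fixed $x\in\HH$ the product is the law of a random point $y$ for which the signs $x_ky_k$ are independent and equal to $1$ with probability $p$. So we may take $\xi_j=\sqrt{1-\rho^2}\,\frac{x_jy_j}{1+\rho x_jy_j}$. Differentiating the product, we find
$$
\pd_jP_tg(x)=\bE\Big[g(y)\frac{\rho y_j}{1+\rho x_jy_j}\Big]=\frac{\rho}{\sqrt{1-\rho^2}}\,\bE[g(y)\,x_j\xi_j]\,.
$$
Hence for $|g|\le1$ and any unit vector $\la\in\bR^n$
\begin{equation}
\label{direction}
|\la\cdot\nabla P_tg(x)|\le\frac{\rho}{\sqrt{1-\rho^2}}\;\bE\Big|\sum_j\la_jx_j\xi_j\Big|\,.
\end{equation}
The coefficients $\la_jx_j$ again form a unit vector, and we are led to the following statement.

\begin{theorem}
\label{gap}
For every $p\in(0,1)$, every $n$, and every unit vector $a\in\bR^n$,
$$
\bE\Big|\sum_{j=1}^na_j\xi_j\Big|\le 1-\frac{(2p-1)^4}{338}\,.
$$
\end{theorem}

Since $2p-1=\rho$ and $dt=-d\rho/\rho$, the theorem and \eqref{direction} give
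$$
\int_0^\infty\|\nabla P_tg\|_\infty\,dt\le\int_0^1\Big(1-\frac{\rho^4}{338}\Big)\frac{d\rho}{\sqrt{1-\rho^2}}=\frac{\pi}{2}-\frac1{338}\cdot\frac{3\pi}{16}\,.
$$
This bounds all three quantities in \eqref{chain} and yields \eqref{result}.

\begin{remark}
Theorem \ref{gap} contains Theorem 3.1 of \cite{ILVV}, which concerns $p$ near $\frac34$, as well as the extension to all $p\in(\frac12,1)$ stated there in Remark 3.2.
\end{remark}

\section{The sum is cut in two}
\label{cut}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $S=\sum a_j\xi_j$, $m=\bE|S|\le1$, and $\mu=\bE|\xi_1|$. As $k$ runs from $0$ to $n$, the number $\bE|\sum_{j\le k}a_j\xi_j|$ moves from $0$ to $m$ in steps of length at most $\mu$. So for some $k$ it lies within $\mu/2$ of $m/2$. For this $k$ let $X=\sum_{j\le k}a_j\xi_j$ and $Y=S-X$. By independence and the triangle inequality,
\begin{equation}
\label{below}
\bE|XY|=\bE|X|\,\bE|Y|\ge\bE|X|\,\big(m-\bE|X|\big)\ge\frac{m^2-\mu^2}{4}\,.
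\end{equation}

Now let $W=S^2-1$. Since $X$ and $Y$ are independent and centered, and $\bE X^2+\bE Y^2=1$, we have $\bE[W|X]=X^2-\bE X^2$ and $\bE[W|Y]=Y^2-\bE Y^2$. Thus
$$
2XY=W-\bE[W|X]-\bE[W|Y]\,.
$$
Each term on the right has $L^1$ norm at most $\bE|W|$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{above}
2\,\bE|XY|\le3\,\bE|W|\le3\,\big\||S|-1\big\|_2\,\big\||S|+1\big\|_2=3\sqrt{(2-2m)(2+2m)}=6\sqrt{1-m^2}\,.
\end{equation}

Together \eqref{below} and \eqref{above} say that $m^2-\mu^2\le12\sqrt{1-m^2}$, whence
$$
(2p-1)^2=1-\mu^2\le(1-m^2)+12\sqrt{1-m^2}\le13\sqrt{1-m^2}\,.
$$
Squaring, we get $(2p-1)^4\le169(1-m^2)\le338(1-m)$.
\end{proof}

The main theorem of \cite{ILVV} is now proved.

\section{Mean value proof of Han--Wang estimate}
\label{sharp}

If \eqref{direction} is integrated in $t$ before the supremum over $\la$ is taken, it shows that $C_{dual}$ is at most the supremum, over $n$ and unit vectors $a\in\bR^n$, of
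$$
\cB(a):=\int_{1/2}^1\bE\Big|\sum_ja_j\xi_j\Big|\,\frac{dp}{\sqrt{p(1-p)}}\,.
$$

\begin{theorem}[Han and Wang \cite{HW}]
\label{HWthm}
$\cB(a)\le\sqrt{\pi/2}$ for every unit vector $a$. Consequently, $C_1\le C_{dual}\le\sqrt{\pi/2}$.
\end{theorem}

We keep the plan of \cite{HW}: compute $\cB(a)$ for nonnegative coefficients, and show that $\cB(a)\le\cB(|a_1|,\dots,|a_n|)$. Formula \eqref{exact} and the expansion \eqref{fourier} below are also theirs. What changes is that the mean value property replaces Hurwitz's identity, and a discrete form of Anderson's inequality \cite{An}, proved on the spot, replaces their comparison of sine coefficients.

Both steps use the symmetry of $\bE|\sum a_j\xi_j|$ under $p\mapsto1-p$, Tonelli's theorem, and the formula
\begin{equation}
\label{abs}
|v|=\frac2\pi\int_0^\infty(1-\cos rv)\,\frac{dr}{r^2}\,.
\end{equation}

\subsection{Coefficients are nonnegative}

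The two values of $\xi_j$ have product $-1$ and sum $\theta=\frac{1-2p}{\sqrt{p(1-p)}}$, so $\xi_j^2=\theta\xi_j+1$. We take $\theta\in\bR$ as the parameter in place of $p\in(0,1)$. Since $\frac{d\theta}{\theta^2+4}=-\frac{dp}{2\sqrt{p(1-p)}}$,
$$
\cB(a)=\int_{\bR}\bE\Big|\sum_ja_j\xi_j\Big|\,\frac{d\theta}{\theta^2+4}\,.
$$
The characteristic function $\psi_\theta(u)=\bE e^{iu\xi_1}$ solves
$$
\psi''=i\theta\psi'-\psi,\qquad\psi(0)=1,\quad\psi'(0)=0,
$$
and this equation extends it to an entire function of $\theta$. As $(|\psi|^2+|\psi'|^2)'=-2\operatorname{Im}\theta\,|\psi'|^2$, we have $|\psi_\theta(u)|\le1$ for $u\ge0$ and $\operatorname{Im}\theta\ge0$. At $\theta=2i$ the solution is $(1+u)e^{-u}$.

So if all $a_j\ge0$ and $r>0$, the Poisson formula for the upper half-plane at the point $2i$ gives
$$
\frac2\pi\int_{\bR}\prod_j\psi_\theta(ra_j)\,\frac{d\theta}{\theta^2+4}=\prod_j(1+ra_j)e^{-ra_j}\,.
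$$
By \eqref{abs} and the inequality $\log(1+u)\ge u-u^2/2$ for $u\ge0$, we conclude that
\begin{equation}
\label{exact}
\cB(a)=\int_0^\infty\Big(1-\prod_j(1+ra_j)e^{-ra_j}\Big)\frac{dr}{r^2}\le\int_0^\infty\big(1-e^{-r^2/2}\big)\frac{dr}{r^2}=\sqrt{\frac\pi2}\,.
\end{equation}

\subsection{Coefficients have arbitrary signs}

Write $a_j=\sigma_j|a_j|$ with $\sigma_j=\pm1$, and $\xi_j=\frac{B_j-p}{\sqrt{p(1-p)}}$ with $B_j\in\{0,1\}$. Since $\frac1{p(1-p)}=\frac1p+\frac1{1-p}$,
$$
\cB(a)=\int_0^1\bE\Big|\sum_ja_j(B_j-p)\Big|\,\frac{dp}{p}\,.
$$
For $b\ge0$ the function $\vf_b(p)=\bE e^{ib(B_1-p)}=(1-p)e^{-ibp}+pe^{ib(1-p)}$ equals $1$ at both ends of $[0,1]$. Its Fourier coefficients are
\begin{equation}
\label{fourier}
\int_0^1\vf_b(p)e^{2\pi ikp}\,dp=2\int_0^1(1-p)\cos\big((b-2\pi k)p\big)\,dp=\frac{2-2\cos b}{(b-2\pi k)^2},\qquad k\in\bZ,
\end{equation}
with the value $1$ if $b=2\pi k$. They are nonnegative and summable, so they form the law of a random integer $K$ with $\vf_b(p)=\bE e^{-2\pi ipK}$. Given $r>0$, let $K_j$ be independent and have this law with $b=r|a_j|$. Then \eqref{abs} gives
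$$
\cB(a)=\frac2\pi\int_0^\infty\bE\,w\Big(\sum_j\sigma_jK_j\Big)\frac{dr}{r^2},\qquad
w(x):=\int_0^1\frac{1-\cos2\pi xp}{p}\,dp=\int_0^{2\pi|x|}\frac{1-\cos v}{v}\,dv\,.
$$
It remains to show that $\bE\,w(\sum\sigma_jK_j)\le\bE\,w(\sum K_j)$.

The probability \eqref{fourier} is a nonincreasing function of the distance from $k$ to $b/2\pi\ge0$. Hence each nonempty set $\{k:\bP(K_j=k)>\tau\}$, $\tau>0$, is a finite interval of integers with nonnegative midpoint, and the law of $K_j$ is a mixture of the uniform laws on these intervals. So we may assume that $K_j=c_j+U_j$, where $0\le c_j\in\frac12\bZ$ is a constant and $U_j$ is uniform on $L_j$ points with spacing $1$, placed symmetrically about $0$.

Call a function $h$ on $\frac12\bZ$ \emph{good} if it is even and $h(x+1)\ge h(x)$ for $x\ge0$. For such $h$ we have $h(y)\le h(x)$ whenever $|y|\le x$ and $x-y\in\bZ$. If $h$ is good, then so is $x\mapsto\bE h(x+U_j)$, because for $x\ge0$
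$$
\bE h(x+1+U_j)-\bE h(x+U_j)=\frac1{L_j}\Big[h\Big(x+\frac{L_j+1}2\Big)-h\Big(x-\frac{L_j-1}2\Big)\Big]\ge0\,.
$$
As $w$ is good, so is $H(x)=\bE\,w(x+\sum U_j)$. The $U_j$ are symmetric and $\sum(c_j-\sigma_jc_j)\in\bZ$, so
$$
\bE\,w\Big(\sum\sigma_jK_j\Big)=H\Big(\sum\sigma_jc_j\Big)\le H\Big(\sum c_j\Big)=\bE\,w\Big(\sum K_j\Big).
$$
Thus $\cB(a)\le\cB(|a_1|,\dots,|a_n|)$, and Theorem \ref{HWthm} follows from \eqref{exact}.\qed

\section{Discussion}
\label{discu}

\subsection{Other distributions and Friedgut--Kalai--Naor theorem}

Section \ref{cut} never uses that $\xi_j$ has two values. It shows that for independent centered $Z_1,\dots,Z_n$ whose sum $S$ has variance $1$,
$$
1-\max_j\,(\bE|Z_j|)^2\le13\sqrt{\operatorname{Var}|S|}\,.
$$
Up to the constant, this also follows from \cite{JOW} and \cite{RS}, which prove more: all the summands but one have total variance $O(\operatorname{Var}|S|)$. The proof in \cite{RS} cuts $S$ in two as well, and then bounds $\operatorname{Var}|X+Y|$ from below in terms of the variances of $X$ and $Y$ by a case analysis. For the Poincar\'e inequality the $L^1$ norms of $X$ and $Y$ suffice, and their product is controlled by the single line \eqref{above}.

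\subsection{Size of the gap}

We have not optimized the number $338$, and at $p=\frac34$ the bound of \cite{IS} is slightly better than Theorem \ref{gap}. However, the higher moments of $\xi_j$ blow up as $p\to1$, and the gap obtained from them in \cite{IS} then tends to zero. The gap in Theorem \ref{gap} persists as $p\to1$, which is where the weight $(1-\rho^2)^{-1/2}$ is largest. This accounts for the gain in \eqref{result} over \cite{IS}.

\end{document}
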